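# Noncommutative Hardy algebras are always reflexive, but not always hyperreflexive

Claude

*Autonomous unpublished manuscript*

**Abstract.** Helmer proved that the Hardy algebra of a W\*-correspondence over a factor is reflexive in every representation induced by a reducible representation of the factor. We prove reflexivity for every correspondence over every von Neumann algebra, in every induced representation, together with a universal commutator estimate. For analytic crossed products by automorphisms we prove a distance estimate. In general, however, hyperreflexivity fails: the free semigroupoid algebra of the rooted binary tree is not hyperreflexive. This answers a question of Kribs and Power.

## 1. Introduction

For a unital algebra $\mathcal A\subset B(K)$ and $T\in B(K)$, put
$$\beta(T)=\sup\{\|P^\perp TP\|:P\in\operatorname{Lat}\mathcal A\}.$$
Equivalently, $\beta(T)$ is the least constant such that
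$$|\langle Tu,v\rangle|\le\beta(T)\|u\|\|v\|\qquad\text{whenever }v\perp\mathcal Au.\tag{1}$$
The algebra is *reflexive* if $\beta(T)=0$ implies $T\in\mathcal A$. Let $\kappa(\mathcal A)\in[0,\infty]$ be the least constant with $\operatorname{dist}(T,\mathcal A)\le\kappa(\mathcal A)\beta(T)$ for all $T$. The algebra is *hyperreflexive* if $\kappa(\mathcal A)<\infty$.

Let $E$ be a W\*-correspondence over a von Neumann algebra $M$, with unital left action $\phi$. The Hardy algebra $H^\infty(E)$ of Muhly and Solel [MS] is the weak\* closed algebra on the Fock module $\mathcal F(E)=\bigoplus_{n\ge0}E^{\otimes n}$ generated by the left action and the creation operators. A normal unital representation $\pi:M\to B(H)$ induces the representation $\rho_\pi(X)=X\otimes I$ on $\mathcal F(E)\otimes_\pi H$.

### Previous results

Reflexivity of $\rho_\pi(H^\infty(E))$ was known in the following cases.

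- $M=\mathbb C$: Sarason [Sa] and Arias–Popescu [AP].
- The free semigroupoid algebra $\mathcal L_G$ of a directed graph: Kribs–Power [KP1]. Davidson, Dor-On and Li [DDL] extended this to all Toeplitz–Cuntz–Krieger families.
- Unitarily implemented semicrossed products: Kakariadis [Ka].
- $M$ a factor and $\pi$ reducible. This is the main theorem of Helmer [He]. He deduced reflexivity for analytic crossed products of factors by automorphisms. He also noted hyperreflexivity when $\pi$ has infinite multiplicity.
- Multivariable semicrossed products, in the following cases: actions implemented by uniformly bounded families of invertible row operators, actions on separably acting factors, and automorphic actions on masas. These are due to Bickerton–Kakariadis [BK].

For hyperreflexivity, Davidson [Da] proved $\kappa\le19$ for the analytic Toeplitz algebra, and Kliś and Ptak [KlP] lowered the bound to $13$. Davidson–Pitts [DPi] and Bercovici [Be] treated $\mathcal L_n$ for $n\ge2$. Kribs and Power asked whether $\mathcal L_G$ is hyperreflexive for every directed graph [KP2, Problem 2.8], and proved this when the commutant contains two isometries with orthogonal ranges. Jaëck and Power [JP] proved it for finite graphs. To our knowledge the general question has remained open. Non-hyperreflexive CSL algebras were constructed by Davidson and Power [DPo] by a method different from ours.

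### New results

**Theorem A.** *Let $E$ be any W\*-correspondence over any von Neumann algebra $M$, and let $\pi$ be any normal unital representation of $M$. Then $\mathcal A=\rho_\pi(H^\infty(E))$ is reflexive. Moreover, for every bounded operator $T$,*
$$\|TX-XT\|\le34\,\beta(T)\|X\|\qquad(X\in\mathcal A').\tag{2}$$

This removes both hypotheses of Helmer's theorem. Neither $\pi$ nor $\phi$ need be faithful, and no separability is assumed.

**Theorem B.** *Let $M\subset B(H)$ be a von Neumann algebra and $\alpha\in\operatorname{Aut}(M)$. Let $\mathcal A$ be the analytic crossed product $H^\infty({}_\alpha M)$ in its induced representation on $\ell^2\otimes H$. Then*
$$\kappa(\mathcal A)\le2+\sqrt2+(3+\sqrt2)\,\kappa\big(B(\ell^2)\bar\otimes M\big).$$
*In particular, the analytic Toeplitz algebra on $H^2$ has $\kappa\le2+\sqrt2$.*

Injective von Neumann algebras are hyperreflexive [Ch], so $\mathcal A$ is hyperreflexive when $M$ is injective. The recent preprint [OA] proves that there is an absolute constant bounding $\kappa(\mathcal R)$ for all von Neumann algebras $\mathcal R$. Combined with that result, Theorem B gives hyperreflexivity for all $M$ and $\alpha$, with a universal constant. None of our proofs uses [OA].

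**Theorem C.** *Let $G_\infty$ be the infinite rooted binary tree, with edges directed away from the root. Then $\mathcal L_{G_\infty}$ is not hyperreflexive. If $G_D$ is the binary tree of height $D\ge2^{22}$, then*
$$\frac1{42}\sqrt{\Big\lfloor\frac{\log_2D-4}{6}\Big\rfloor}\ \le\ \kappa(\mathcal L_{G_D})\ \le\ 4+9\sqrt{1+\log_{3/2}D}.$$

Thus the Kribs–Power problem has a negative answer, and the exact order of growth is $\sqrt{\log D}$. The algebra $\mathcal L_G$ is the Hardy algebra of the graph correspondence over $\ell^\infty(V)$, induced from $\ell^2(V)$, where $V$ is the vertex set. So "reflexive" cannot be replaced by "hyperreflexive" in Theorem A. We do not decide whether hyperreflexivity can fail over a type II factor.

## 2. Two estimates for arbitrary algebras

Here $\mathcal A\subset B(K)$ is any unital algebra. Hilbert space inner products are linear in the first variable.

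The first lemma is a quantitative form of Sarason's idea of testing on eigenvectors of a backward shift.

**Lemma 1.** *Let $p\in\mathcal A'$ be a nonzero projection. Suppose $Z\in\mathcal A'$ and $W\in B(K)$ satisfy $WZ=p$, and put $c=\|W\|\|Z\|$. Then for $x\in pK$ and $y\in\ker Z^*$,*
$$|\langle(WTZ-T)x,y\rangle|\le\big(c+\sqrt{1+c^2}\big)\,\beta(T)\|x\|\|y\|.$$

*Proof.* Rescale so that $\|W\|=1$ and $\|Z\|=c$. For $|\lambda|<1$ put
$$u_\lambda=(Z-\lambda)x,\qquad v_\lambda=(1-\bar\lambda W^*)^{-1}y.$$
Since $v_\lambda=y+\bar\lambda W^*v_\lambda$, we have $Z^*v_\lambda=\bar\lambda pv_\lambda$. For $A\in\mathcal A$ the vector $Ax$ lies in $pK$, so
$$\langle Au_\lambda,v_\lambda\rangle=\langle Ax,(Z^*-\bar\lambda)v_\lambda\rangle=0.$$
Hence (1) bounds the holomorphic function
$$\langle Tu_\lambda,v_\lambda\rangle=\langle(1-\lambda W)^{-1}T(Z-\lambda)x,y\rangle,$$
whose derivative at $0$ is $\langle(WTZ-T)x,y\rangle$.

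On the circle $|\lambda|=t$, the means of $\|u_\lambda\|^2$ and $\|v_\lambda\|^2$ are at most $(c^2+t^2)\|x\|^2$ and $\|y\|^2/(1-t^2)$. Cauchy's formula and Cauchy–Schwarz give the estimate with constant
$$\Big(\frac{c^2+t^2}{t^2(1-t^2)}\Big)^{1/2}=\Big(\frac{c^2}{t^2}+\frac{1+c^2}{1-t^2}\Big)^{1/2}.$$
Take $t^2=c/(c+\sqrt{1+c^2})$. ∎

The second lemma records two standard devices, averaging and graph subspaces (compare [JP]).

**Lemma 2.**

(i) *Let $(p_i)$ be mutually orthogonal projections in $\operatorname{Lat}\mathcal A$ with sum $P$, and put $\Delta(T)=\sum p_iTp_i$. Then $\|PTP-\Delta(T)\|\le2\beta(T)$. If $P=1$, then also $\beta(\Delta(T))\le\beta(T)$.*

(ii) *Let $q\in\mathcal A'$ be a projection commuting with $T$, and let $Y=q^\perp Yq\in\mathcal A'$ be a contraction. Then $\|[T,Y]\|\le2\beta(T)$.*

*Proof.* (i) Let $q$ be the sum of a random subfamily, each $p_i$ being chosen independently with probability $1/2$. Put $q'=P-q$. Then
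$$PTP-\Delta(T)=2\,\mathbb E\,(qTq'+q'Tq).\tag{3}$$
The projections $q,q'$ are invariant and orthogonal, so $\|qTq'+q'Tq\|\le\beta(T)$. If $P=1$, then $\Delta(T)$ is the average of the conjugates of $T$ by the unitaries $q-q'\in\mathcal A'$. Such conjugation preserves $\beta$.

(ii) For $x\in qK$ and $y\in q^\perp K$, put $u=x+Yx$ and $v=y-Y^*y$. Then $v\perp\mathcal Au$, $\|u\|\|v\|\le2\|x\|\|y\|$, and $\langle Tu,v\rangle=\langle[T,Y]x,y\rangle$. ∎

## 3. Proof of Theorem A

### Notation

A *module* is a Hilbert space with a normal unital representation of $M$. Its *support* is the smallest central projection of $M$ that acts on it as the identity.

Put $K_n=E^{\otimes n}\otimes_\pi H$, $K=\bigoplus_nK_n$ and $K_{\ge n}=\bigoplus_{m\ge n}K_m$. These are modules under the left action. Let $z_n$ be the support of $K_{\ge n}$, and let $P_{<n}$ be the projection onto $K\ominus K_{\ge n}$. For $\xi\in E^{\otimes j}$, write $L_\xi\in H^\infty(E)$ for the creation operator; for $j=0$ this is the left action.

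We use four standard facts.

**(F1)** The space $H=K_0$ is cyclic for $\mathcal A$. The space $K_{\ge n}$ is the closed span of the ranges of the $\rho_\pi(L_\xi)$ with $\xi\in E^{\otimes n}$. It is invariant for both $\mathcal A$ and $\mathcal A'$.

**(F2)** We have $K_{\ge n}=\mathcal F(E)\otimes K_n$, and $\rho_\pi$ restricts there to the representation induced by $K_n$. A bounded module map $\eta:K_m\to K_n$ gives an intertwiner $R_\eta=I\otimes\eta:K_{\ge m}\to K_{\ge n}$. This assignment preserves products and adjoints. In particular, the von Neumann algebra $\mathcal N=I\otimes\pi(M)'$ lies in $\mathcal A'$. It commutes with every $P_{<n}$.

**(F3)** If a module is supported under the support of $\bigoplus_m\mathcal W_m$, then it is an orthogonal sum of submodules, each equivalent to a submodule of some $\mathcal W_m$.

**(F4)** (Rieffel [Ri, Theorem 6.23].) Let $\mathcal W$ be a module. An operator on $\mathcal F(E)\otimes\mathcal W$ that commutes with $I\otimes b$ for every bounded module map $b$ on $\mathcal W$ has the form $Y\otimes I$ with $Y\in\mathcal L(\mathcal F(E))$. If $\mathcal W$ has support $z\ne1$, apply the faithful case to $\mathcal F(E)z$.

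### The commutator estimate

**Lemma 3.** *For each $n\ge1$, the identity is an orthogonal sum of projections $p\in\mathcal N$, each satisfying one of the following:*

(a) *$p=S^*S$ for some $S\in\mathcal A'$ with range in $K_{\ge n}$;*

(b) *$p\mathcal A'p\subset\mathcal N$.*

*Proof.* The projections $z_k$ decrease, and
$$H=z_nH\oplus\bigoplus_{k<n}(z_k-z_{k+1})H.$$
By (F3), the projection onto $z_nH$ is a sum of projections $\eta^*\eta$, where each $\eta:H\to K_m$ is a partially isometric module map with $m\ge n$. The operators $S=R_\eta$ give projections of type (a).

Now let $\mathcal W=(z_k-z_{k+1})H$, and let $p\in\mathcal N$ be the projection onto $\mathcal F(E)\otimes\mathcal W$. By (F3), $\mathcal W$ embeds in a multiple of $K_{\ge k}$. So $E^{\otimes j}\otimes\mathcal W$ embeds in a multiple of $K_{\ge k+j}$. For $j\ge1$ it is therefore supported under $z_{k+1}$, which annihilates $\mathcal W$. Hence there is no nonzero module map $\mathcal W\to E^{\otimes j}\otimes\mathcal W$ for $j\geq1$.

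It follows that every $X\in p\mathcal A'p$ maps $H$ into $H$, and $b=X|_H$ lies in $\pi(M)'$. Since $H$ is cyclic, $X=I\otimes b$. Thus $p$ has type (b). ∎

*Proof of (2).* Assume $\|X\|\le1$ and write $\beta=\beta(T)$. Fix $n$. Let $\Delta$ be the map of Lemma 2 for the partition in Lemma 3, and put $T'=\Delta(T)$. Then $\beta(T')\le\beta$ and
$$\|[T-T',X]\|\le4\beta.$$
Apply (3) to $X$. By Lemma 2(ii), the commutators $[T',qXq']$ and $[T',q'Xq]$ have norm at most $2\beta$. They lie in opposite corners, so
$$\|[T',X-\Delta(X)]\|\le4\beta.$$
The remaining term $[T',\Delta(X)]$ is the direct sum of the operators $[T',pXp]$. We claim that
$$\|P_{<n}[T',pXp]\|\le26\beta.\tag{4}$$

Suppose $p$ has type (b). Every projection $e\in\mathcal N$ satisfies $\|[T',e]\|\le\beta$. The spectral theorem, applied to the real and imaginary parts of $pXp\in\mathcal N$, gives $\|[T',pXp]\|\le4\beta$.

Suppose $p=S^*S$ has type (a). Put $B=2p+pXp$. This is invertible in $p\mathcal A'p$, with $\|B\|\le3$ and $\|B^{-1}\|\le1$. Take unit vectors $x\in pK$ and $y\in pP_{<n}K$. By (F1), $B^*y\in P_{<n}K$, so $S^*y=S^*B^*y=0$.

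Lemma 1 with $(Z,W)=(S,S^*)$ and the vectors $Bx,y$ gives
$$|\langle S^*T'SBx,y\rangle-\langle T'Bx,y\rangle|\le3(1+\sqrt2)\beta.$$
Lemma 1 with $(Z,W)=(SB,B^{-1}S^*)$ and the vectors $x,B^*y$ gives
$$|\langle S^*T'SBx,y\rangle-\langle BT'x,y\rangle|\le3(3+\sqrt{10})\beta.$$
The two constants sum to less than $26$, and $[T',B]=[T',pXp]$. This proves (4).

Altogether $\|P_{<n}[T,X]\|\le34\beta$ for every $n$, which gives (2). ∎

### Reflexivity

Let $\beta(T)=0$, and put $T_n=T|_{K_{\ge n}}$.

**Step 1: $T_nR_\eta=R_\eta T_m$ for every bounded module map $\eta:K_m\to K_n$.**

If $n\ge m$, then $R_\eta$ lies in the commutant of $\mathcal A|_{K_{\ge m}}$. Also $T_m$ preserves all invariant subspaces of that algebra. So the claim follows from (2) for the representation induced by $K_m$.

If $n<m$, write $\eta=w|\eta|$ and $U=R_w$. The first case applies to $|\eta|$, $w^*$, $w^*w$ and $ww^*$. Hence $T_m$ commutes with $R_{|\eta|}$, and
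$$UT_m=UT_mU^*U=UU^*T_nU=T_nU.$$

**Step 2: $T$ has a Fourier series with coefficients in $H^\infty(E)$.**

The operator $\bigoplus_nT_n$ acts on $\bigoplus_nK_{\ge n}=\mathcal F(E)\otimes K$. By Step 1 and (F4), it equals $Y\otimes I_K$ for some $Y\in\mathcal L(\mathcal F(E))$. Let $z=z_0$, regarded as an element of $E^{\otimes0}=M$, and write $Y(z)=(\xi_j)_{j\ge0}$. Then $\xi_j=\xi_jz$, and
$$Tk=\sum_j\xi_j\otimes k\qquad(k\in K_n,\ n\ge0).$$
Put $X_l=\sum_{j<l}(1-j/l)L_{\xi_j}\in H^\infty(E)$. The operators $\rho_\pi(X_l)$ are the Fejér means of $T$ for the unitary group $\bigoplus_ne^{int}I_{K_n}$. So $\|\rho_\pi(X_l)\|\le\|T\|$ and $\rho_\pi(X_l)\to T$ weak\*.

**Step 3: $\|X_l\|\le\|T\|$.**

This is immediate if $\pi$ is faithful, since $\rho_\pi$ is then isometric. In general, let $K'$ be the Fock space induced by a faithful representation.

The module $E\otimes K=K_{\ge1}$ is supported under $z$, and $Mz$ acts faithfully on $K$. Hence $\phi(1-z)Ez=0$, so $zK'$ is invariant for $H^\infty(E)$. This subspace is also graded. Therefore
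$$zK'=\mathcal F(E)\otimes\mathcal W,\qquad\text{where }\mathcal W=zK'\ominus(E\otimes zK').$$
By (F3), $\mathcal W$ embeds in a multiple of $K$. Since $X_l=X_lL_z$,
$$\|X_l\|=\|X_l\otimes I_{\mathcal W}\|\le\|X_l\otimes I_K\|=\sup_n\big\|\rho_\pi(X_l)|_{K_{\ge n}}\big\|\le\|T\|.$$

Thus $(X_l)$ has a weak\* cluster point $X\in H^\infty(E)$. Since $\rho_\pi$ is weak\* continuous, $\rho_\pi(X)=T$. This proves Theorem A. ∎

## 4. Proof of Theorem B

Put $\mathcal R=B(\ell^2(\mathbb Z_+))\bar\otimes M$, and define a normal contraction $\Theta$ on $\mathcal R$ by
$$\Theta(Y)_{ij}=\alpha^{-1}(Y_{i+1,j+1}).$$
For $E={}_\alpha M$, the module $K_n$ is $H$ with $a\in M$ acting as $\alpha^n(a)$. The creation operator of $a\in E^{\otimes k}\cong M$ has entries $\alpha^j(a)$ in the positions $(j+k,j)$. By Fejér summation, $\mathcal A$ is exactly the set of lower triangular fixed points of $\Theta$.

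As in Davidson's treatment of Toeplitz operators [Da], we average. Let $\Lambda$ be the pointwise weak\* limit of the Cesàro means of $(\Theta^n)$ along a free ultrafilter. It is a contraction, and it maps the lower triangular elements of $\mathcal R$ into $\mathcal A$. Fix $Y\in\mathcal R$.

**Step 1: $\|Y-\Lambda Y\|\le(1+\sqrt2)\beta(Y)$.**

Fix $n$. By (F3), $I_H$ is a sum of projections $\eta^*\eta\in M'$, where each $\eta$ is a partial isometry with $\eta a=\alpha^n(a)\eta$ for $a\in M$. The operator $S=R_\eta\in\mathcal A'$ is the $n$th power of the unilateral shift tensored with $\eta$. With $p=S^*S$, we have $S^*YS=\Theta^n(Y)p$. Lemma 1 gives
$$\|P_{<n}(\Theta^n(Y)-Y)p\|\le(1+\sqrt2)\beta(Y).$$
These projections $p$ commute with $\mathcal R$ and sum to $1$, so $p$ can be omitted. For fixed $m$ the same bound holds for $P_{<m}(\Theta^n(Y)-Y)$ whenever $n\ge m$. Average over $n$, and then let $m\to\infty$.

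**Step 2: there is a lower triangular $Y_0\in\mathcal R$ with $\|Y-Y_0\|\le\beta(Y)$.**

We have $\|P_{<n}YP_{<n}^\perp\|\le\beta(Y)$ for all $n$, so this is Arveson's distance formula [Ar] inside $\mathcal R$. We recall why the construction stays in $\mathcal R$.

Suppose the first row and second column of $\left(\begin{smallmatrix}A&B\\ ?&C\end{smallmatrix}\right)$ are contractions. Write $A=(1-BB^*)^{1/2}A_0$ and $C=C_0(1-B^*B)^{1/2}$ with contractions $A_0,C_0$. Then the entry $-C_0B^*A_0$ completes the matrix to a contraction (Parrott [Pa]). If the data lie in $\mathcal R$, then $A_0$ and $C_0$ can be chosen in $\mathcal R$.

Start with the strictly upper triangular entries of $Y$. For $k=0,1,\dots$ in turn, use this completion to choose each entry $(n+k,n)$ so that the block $\{i\le n+k,\ j\ge n\}$ has norm at most $\beta(Y)$. The completed matrix has norm at most $\beta(Y)$, and we take it as $Y-Y_0$.

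**Conclusion.** Since $\Lambda Y_0\in\mathcal A$, the two steps give
$$\operatorname{dist}(Y,\mathcal A)\le(2+\sqrt2)\beta(Y)\qquad(Y\in\mathcal R).$$
Now let $T$ be arbitrary. Since $\operatorname{Lat}\mathcal R\subset\operatorname{Lat}\mathcal A$, there is $Y\in\mathcal R$ with $\|T-Y\|\le\kappa(\mathcal R)\beta(T)$. Then $\beta(Y)\le(1+\kappa(\mathcal R))\beta(T)$, and the stated bound follows. If $M=H=\mathbb C$, then $\mathcal R=B(\ell^2)$ and $\kappa(\mathcal R)=0$. ∎

## 5. Proof of Theorem C

### The algebra of a rooted tree

Let $G$ be a rooted tree with vertex set $V$ and root $o$. Write $|v|$ for the depth of $v$, and write $v\le w$ if there is a path from $v$ to $w$. The algebra $\mathcal L_G$ is the weak operator closed algebra generated by the operators of concatenation with paths, acting on $\ell^2$ of the set of paths. Vertices count as paths of length zero.

Let $\mathcal E_k=\operatorname{span}(e_0,\dots,e_k)\subset\ell^2$, and identify the path from $u$ to $v$ with $\delta_v\otimes e_{|u|}$. The path space becomes
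$$K=\{x\in\ell^2(V;\ell^2):x_v\in\mathcal E_{|v|}\text{ for all }v\}.$$
The path from $v$ to $w$ acts as the matrix unit $\delta_v\mapsto\delta_w$ tensored with the identity.

For a Hilbert space $\mathcal X$, call a pair $x,y\in\ell^2(V;\mathcal X)$ *admissible* if $x_v\perp y_w$ whenever $v\le w$. For $x,y\in K$ this says exactly that $y\perp\mathcal L_Gx$. So
$$\beta(T)=\sup\{|\langle Tx,y\rangle|:x,y\in K\text{ admissible unit vectors}\}.\tag{5}$$

Suppose $G$ is finite. Then $\mathcal L_G=(\mathcal T\otimes I)|_K$, where
$$\mathcal T=\{A\in B(\ell^2(V)):A_{wv}=0\text{ unless }v\le w\}.$$
Trace duality and the singular value decomposition give, for $S\in B(\ell^2(V))$,
$$\operatorname{dist}(S,\mathcal T)=\sup|\langle(S\otimes I_{\mathcal X})x,y\rangle|.\tag{6}$$
Here the supremum is over all finite-dimensional $\mathcal X$ and all admissible pairs of unit vectors.

The counterexample exploits the difference between (5) and (6). In (5), only $k+1$ dimensions are available at depth $k$.

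### A family of sign matrices

Fix $d\ge3$ and put
$$n=8^{2d+1},\qquad r_j=8^{d+j},\qquad h_0=0,\qquad h_j=h_{j-1}+2r_j\qquad(1\le j\le d).$$
Summing geometric series gives
$$h_{j-1}+1\le r_j/2,\qquad\sum_jr_j\le n/7,\qquad h_d+n\le2^{6d+4}.\tag{7}$$

**Lemma 4.** *For each $r\in\{r_1,\dots,r_d\}$ there is a random $n\times r$ matrix $\Gamma$ with entries $\pm r^{-1/2}$, defined on the uniform probability space $\{0,1\}^r$, such that $\mathbb E\,\Gamma\Gamma^*=I_n$ and*
$$\mathbb E\big(\|Q\Gamma\|^2-648\big)_+\le648/d$$
*for every projection $Q$ on $\mathbb C^n$ of rank at most $r/2$.*

*Proof.* Put $s=12d+3$ and $k=7d$. Then $nr\le2^s$ and $2ks\le8^{d+1}\le r$.

We use the standard construction of variables with limited independence [Jo]. Take $2ks$ of the $r$ bits as the coefficients of a polynomial of degree less than $2k$ over $\mathbb F_{2^s}$. Its values at $nr$ distinct points are uniform and $2k$-wise independent. A nontrivial additive character turns them into $2k$-wise independent uniform signs. These signs, divided by $\sqrt r$, are the entries of $\Gamma$. Pairwise independence gives $\mathbb E\,\Gamma\Gamma^*=I_n$.

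Enlarging $Q$, we may assume that its range is the complexification of a real subspace of dimension at most $r$. Let $\widetilde\Gamma$ have fully independent entries $\pm r^{-1/2}$. Choose $1/4$-nets, each of size at most $9^r$, in the unit spheres of that subspace and of $\mathbb R^r$. Then $\|Q\widetilde\Gamma\|\le2\max|\langle\widetilde\Gamma b,a\rangle|$, with $a,b$ ranging over the nets. Comparison of even moments with a Gaussian gives
$$\mathbb E|\langle\widetilde\Gamma b,a\rangle|^{2r}\le(2r-1)!!\,r^{-r}\le1.$$
Hence $\mathbb E\|Q\widetilde\Gamma\|^{2r}\le324^r$. Since $k\le r$, Hölder's inequality gives $\mathbb E\|Q\widetilde\Gamma\|^{2k}\le324^k$.

The function $\operatorname{tr}\big((\Gamma^*Q\Gamma)^k\big)$ is a polynomial of degree $2k$ in the entries. Therefore
$$\mathbb E\|Q\Gamma\|^{2k}\le\mathbb E\operatorname{tr}\big((\Gamma^*Q\Gamma)^k\big)=\mathbb E\operatorname{tr}\big((\widetilde\Gamma^*Q\widetilde\Gamma)^k\big)\le r\,324^k.$$
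Finally, $(t-648)_+\le648(t/648)^k$ for $t\ge0$, and $r2^{-k}\le2^{-d}\le1/d$. ∎

### The lower bound

Let $D\ge2^{6d+4}$. The vertices of $G_D$ are the binary words of length at most $D$.

Put $\Omega_j=\prod_{i\le j}\{0,1\}^{r_i}$, and let $\omega=(\omega_1,\dots,\omega_d)$ be uniform in $\Omega_d$. Write $\mathbb E_j$ for conditional expectation given $\omega_1,\dots,\omega_j$. Let $\Gamma_j=\Gamma_j(\omega_j)$ be the matrix from Lemma 4 with $r=r_j$.

Define *input vertices* $a_j(\omega,i)$ and *output vertices* $b(\omega,i)$ as the words
$$a_j(\omega,i)=\omega_10^{r_1}\cdots\omega_{j-1}0^{r_{j-1}}\,\omega_j0^i\qquad(1\le i\le r_j),$$
$$b(\omega,i)=\omega_10^{r_1}\cdots\omega_d0^{r_d}\,0^i\qquad(1\le i\le n).$$
They lie in $G_D$ by (7). The vertex $a_j(\omega,i)$ depends only on $i$ and $\omega_1,\dots,\omega_j$, and has depth at most $h_j$. We have $a_j(\omega,i)\le b(\omega',i')$ exactly when $\omega$ and $\omega'$ agree in their first $j$ coordinates.

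To $x,y\in\ell^2(V;\mathcal X)$ associate random operators $g_j:\mathbb C^{r_j}\to\mathcal X$ and $f:\mathbb C^n\to\mathcal X$, whose $i$th columns are respectively
$$|\Omega_j|^{1/2}\,x_{a_j(\omega,i)}\qquad\text{and}\qquad|\Omega_d|^{1/2}\,y_{b(\omega,i)}.$$
With $\|\cdot\|_2$ the Hilbert–Schmidt norm,
$$\sum_j\mathbb E\|g_j\|_2^2\le\|x\|^2,\qquad\mathbb E\|f\|_2^2\le\|y\|^2.\tag{8}$$
Admissibility implies $g_j^*f=0$ for all $j$ and $\omega$. If $x$ is supported on input vertices and $y$ on output vertices, then the converse holds, and (8) holds with equality.

Let $\Pi_j$ be the projection of $\ell^2$ onto $\mathcal E_{h_j}$. For $x,y\in K$ put $F_j=\Pi_j\mathbb E_jf$ for $0\le j\le d$. Define $T\in B(K)$ by the sesquilinear form
$$\langle Tx,y\rangle=\sum_{j=1}^d\mathbb E\,\langle g_j,F_{j-1}\Gamma_j\rangle_2.$$

**Claim 1: $\beta(T)\le36$.**

Let $x,y\in K$ be admissible unit vectors. The maps $f\mapsto\Pi_j\mathbb E_jf$ form an increasing sequence of orthogonal projections on the space of Hilbert–Schmidt valued $L^2$ functions. Hence
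$$\sum_j\mathbb E\|F_j-F_{j-1}\|_2^2\le1,\qquad\mathbb E\|F_j\|_2^2\le1.$$

Let $J_j$ be the range projection of $g_j$. It depends only on $\omega_1,\dots,\omega_j$. We have $J_j\le\Pi_j$ because $x\in K$, and $J_jf=0$ by admissibility. Thus $J_jF_j=\mathbb E_j(J_jf)=0$, and so
$$\|J_jF_{j-1}\|_2\le\|F_j-F_{j-1}\|_2.$$

Let $Q_j$ be the projection onto $(\ker F_{j-1})^\perp$. It depends only on $\omega_1,\dots,\omega_{j-1}$, and its rank is at most $h_{j-1}+1\le r_j/2$. Pointwise,
$$\begin{aligned}\|J_jF_{j-1}\Gamma_j\|_2^2&\le\|J_jF_{j-1}\|_2^2\,\|Q_j\Gamma_j\|^2\\&\le648\,\|F_j-F_{j-1}\|_2^2+\|F_{j-1}\|_2^2\,\big(\|Q_j\Gamma_j\|^2-648\big)_+.\end{aligned}$$
Apply Lemma 4 conditionally on $\omega_1,\dots,\omega_{j-1}$, and sum over $j$:
$$\sum_j\mathbb E\|J_jF_{j-1}\Gamma_j\|_2^2\le648+d\cdot\frac{648}d=36^2.$$
Since $g_j=J_jg_j$, Cauchy–Schwarz and (8) give $|\langle Tx,y\rangle|\le36$. The claim follows from (5).

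**Claim 2: $\operatorname{dist}(T,\mathcal L_{G_D})\ge\frac67\sqrt d$.**

Let $T_o$ be the compression of $T$ to $\ell^2(V)\otimes e_0$. Then $\operatorname{dist}(T,\mathcal L_{G_D})\ge\operatorname{dist}(T_o,\mathcal T)$. Since $\Pi_je_0=e_0$ for all $j$, we have for every $\mathcal X$
$$\langle(T_o\otimes I_{\mathcal X})x,y\rangle=\sum_j\mathbb E\,\langle g_j,(\mathbb E_{j-1}f)\Gamma_j\rangle_2.$$

Take $\mathcal X=\mathbb C^n$ and $g_j=\Gamma_j$. Let $f$ be the projection onto the orthogonal complement of the ranges of $\Gamma_1,\dots,\Gamma_d$. These data define an admissible pair $x,y$, supported on the input and output vertices, with $\|x\|^2=dn$ and $\|y\|^2\le n$.

By (7), $\operatorname{tr}f\ge6n/7$. The matrix $\Gamma_j$ is independent of $\mathbb E_{j-1}f$, and $\mathbb E\,\Gamma_j\Gamma_j^*=I_n$. Hence
$$\langle(T_o\otimes I)x,y\rangle=\sum_j\mathbb E\operatorname{tr}\big((\mathbb E_{j-1}f)\Gamma_j\Gamma_j^*\big)=d\,\mathbb E\operatorname{tr}f\ge\tfrac67dn.$$
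The claim follows from (6).

The two claims give $\kappa(\mathcal L_{G_D})\ge\sqrt d/42$. Taking $d=\lfloor(\log_2D-4)/6\rfloor$ proves the lower bound.

**The infinite tree.** Extend $T$ by zero to the path space of $G_\infty$. Truncating an admissible pair at depth $D$ gives an admissible pair, so $\beta(T)\le36$ still holds. Compression to depth at most $D$ maps $\mathcal L_{G_\infty}$ into $\mathcal L_{G_D}$, so the distance is still at least $\frac67\sqrt d$. Since $d$ is arbitrary, $\mathcal L_{G_\infty}$ is not hyperreflexive.

### The upper bound

This argument works for any finite rooted tree $G$ of height $D\ge1$. Let $\beta(T)\le1$.

**Reduction to $\mathcal T$.** Let $V_u=\{v:v\ge u\}$, and let $P_u$ be the projection of $\ell^2(V)$ onto $\ell^2(V_u)$. The space $K$ is the direct sum of the reducing subspaces $\ell^2(V_u)\otimes e_{|u|}$, for $u\in V$. Let $T_u\in B(\ell^2(V_u))$ be the diagonal blocks of $T$.

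By Lemma 2(i), $\bigoplus_uT_u$ is within $2$ of $T$ and has $\beta\le1$. For $u\ne o$, the map $\xi\otimes e_{|u|}\mapsto\xi\otimes e_0$ on the $u$th summand, extended by zero, lies in $\mathcal L_G'$. So Lemma 2(ii) gives $\|T_u-P_uT_oP_u\|\le2$. Hence $\widehat T=\bigoplus_uP_uT_oP_u$ satisfies
$$\|T-\widehat T\|\le4,\qquad\beta(\widehat T)\le3.$$
The map $S\mapsto\bigoplus_uP_uSP_u$ is contractive and takes $\mathcal T$ onto $\mathcal L_G$. Therefore
$$\operatorname{dist}(T,\mathcal L_G)\le4+\operatorname{dist}(T_o,\mathcal T).\tag{9}$$

**One band of depths.** Let $l\ge1$ and $m=l+1$. Let $C\in\mathcal T$ be the projection onto the vertices with $l\le|v|<l+\lfloor m/2\rfloor$. We show that
$$\operatorname{dist}(T_oC,\mathcal T)\le9.\tag{10}$$

Put $P=\sum_{|u|=l}P_u$ and $S=\sum_{|u|=l}P_uT_oP_u$. Relative to $\mathcal T$ we have $\beta(T_o)\le1$. So $\|P^\perp T_oP\|\le1$, and $\|PT_oP-S\|\le2$ by Lemma 2(i). Thus $\|(T_o-S)C\|\le3$.

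For $|u|=l$, the compression of $\widehat T$ to $\ell^2(V_u)\otimes\mathcal E_l\subset K$ is $P_uT_oP_u\otimes I_m$. Apply (5) on each such subspace and sum over $u$ by Cauchy–Schwarz. This gives
$$|\langle(S\otimes I_m)x',y'\rangle|\le3\|x'\|\|y'\|\tag{11}$$
for every admissible pair $x',y'$ with values in $\mathbb C^m$.

Now let $x,y$ be an admissible pair with values in a finite-dimensional $\mathcal X$, with norms at most $1$ and with $x$ supported in the band. The spaces $\mathcal W_w=\operatorname{span}\{x_v:v\le w\}$ have dimension at most $m/2$. Let $\Phi:\mathcal X\to\mathbb C^m$ have independent centred complex Gaussian entries of variance $1/m$. Let $N_w$ be the projection onto $(\Phi\mathcal W_w)^\perp$, and put
$$x'_v=\Phi x_v,\qquad y'_w=\frac m{m-\dim\mathcal W_w}\,N_w\Phi y_w.$$
This pair is admissible, with $\mathbb E\|x'\|^2\le1$ and $\mathbb E\|y'\|^2\le4$.

The restrictions of $\Phi$ to $\mathcal W_w$ and $\mathcal W_w^\perp$ are independent, and $y_w\in\mathcal W_w^\perp$. Therefore
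$$\mathbb E\big[\langle\Phi x_v,N_w\Phi y_w\rangle\ \big|\ \Phi|_{\mathcal W_w}\big]=\frac{\operatorname{tr}N_w}m\,\langle x_v,y_w\rangle.$$
Almost surely $\operatorname{tr}N_w=m-\dim\mathcal W_w$. So $\mathbb E\langle x'_v,y'_w\rangle=\langle x_v,y_w\rangle$ for all $v,w$. Taking expectations in (11) gives $|\langle(S\otimes I)x,y\rangle|\le6$. By (6), $\operatorname{dist}(SC,\mathcal T)\le6$, and (10) follows.

**Summing the bands.** The column of $T_o$ indexed by the root lies in $\mathcal T$. Since $l+\lfloor(l+1)/2\rfloor\ge3l/2$, the depths $1,\dots,D$ are covered by $N\le1+\log_{3/2}D$ consecutive bands, with projections $C_1,\dots,C_N$.

By (10), there are $A_i=A_iC_i\in\mathcal T$ with $\|T_oC_i-A_i\|\le9$. These errors have mutually orthogonal initial spaces, so their sum has norm at most $9\sqrt N$. Together with (9), this completes the proof of Theorem C. ∎

## References

[AP] A. Arias and G. Popescu, *Factorization and reflexivity on Fock spaces*, Integral Equations Operator Theory 23 (1995), 268–286.

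[Ar] W. Arveson, *Interpolation problems in nest algebras*, J. Funct. Anal. 20 (1975).

[Be] H. Bercovici, *Hyper-reflexivity and the factorization of linear functionals*, J. Funct. Anal. 158 (1998).

[BK] R. T. Bickerton and E. T. A. Kakariadis, *Free multivariate w\*-semicrossed products: reflexivity and the bicommutant property*, arXiv:1701.02564.

[Ch] E. Christensen, *Perturbations of operator algebras II*, Indiana Univ. Math. J. 26 (1977).

[Da] K. R. Davidson, *The distance to the analytic Toeplitz operators*, Illinois J. Math. 31 (1987).

[DDL] K. R. Davidson, A. Dor-On and B. Li, *Structure of free semigroupoid algebras*, arXiv:1709.06637.

[DPi] K. R. Davidson and D. R. Pitts, *Invariant subspaces and hyper-reflexivity for free semigroup algebras*, Proc. London Math. Soc. 78 (1999).

[DPo] K. R. Davidson and S. C. Power, *Failure of the distance formula*, J. London Math. Soc. 32 (1985).

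[He] L. Helmer, *Reflexivity of non-commutative Hardy algebras*, J. Funct. Anal. 272 (2017), 2752–2794; arXiv:1410.1788.

[JP] F. Jaëck and S. C. Power, *Hyper-reflexivity of free semigroupoid algebras*, Proc. Amer. Math. Soc. 134 (2006), 2027–2035.

[Jo] A. Joffe, *On a set of almost deterministic k-independent random variables*, Ann. Probab. 2 (1974).

[Ka] E. T. A. Kakariadis, *Semicrossed products and reflexivity*, J. Operator Theory 67 (2012), 379–395.

[KlP] K. Kliś and M. Ptak, *Quasinormal operators are hyperreflexive*, Banach Center Publ. 67 (2005).

[KP1] D. W. Kribs and S. C. Power, *Free semigroupoid algebras*, arXiv:math/0309394.

[KP2] D. W. Kribs and S. C. Power, *Partly free algebras from directed graphs*, arXiv:math/0309393.

[MS] P. S. Muhly and B. Solel, *Hardy algebras, W\*-correspondences and interpolation theory*, Math. Ann. 330 (2004).

[OA] OpenAI, *Kadison's similarity theorem through uniform derivation estimates*, preprint, 23 September 2026, github.com/openai/math.

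[Pa] S. Parrott, *On a quotient norm and the Sz.-Nagy–Foiaş lifting theorem*, J. Funct. Anal. 30 (1978).

[Ri] M. A. Rieffel, *Induced representations of C\*-algebras*, Adv. Math. 13 (1974).

[Sa] D. Sarason, *Invariant subspaces and unstarred operator algebras*, Pacific J. Math. 17 (1966).
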